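\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}^n_{oo}}
\newcommand{\rp}{\widetilde{+}_{\varphi}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Optimal dual Orlicz-Brunn-Minkowski inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A30, 52A40; secondary: 52A20, 52A39}
\keywords{star set, convex body, radial Orlicz addition, dual mixed volume, dual Brunn-Minkowski inequality, simplex, localization}

\begin{abstract}
The exact range of the volume of a radial Orlicz sum, given the volumes of the summands, is found with no convexity or concavity assumption on the Orlicz function. This is done for any number of star sets and for two convex bodies. For convex bodies the range can be strictly smaller, and it is filled by an explicit two-parameter family of pairs of homothetic simplices. More generally, the volumes and any $n$ dual Orlicz mixed volumes of two convex bodies in $\R^n$ are simultaneously those of two homothetic simplices, and the number $n$ is best possible. Optimal remainder terms are obtained, and the log-Brunn-Minkowski inequality is shown to yield the optimal dimension-free bounds for origin-symmetric convex bodies. For three or more convex summands, polytopes with a bounded number of vertices do not suffice.
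\end{abstract}

\maketitle

\section{Introduction}

Lutwak's dual Brunn-Minkowski theory \cite{L1} studies how volume behaves under radial addition; see \cite[Chapter~9]{Sch} for an account. Its Orlicz extension is due to Gardner, Hug, Weil, and Ye \cite{GHWY} and, in a special case, to Zhu, Zhou, and Xu \cite{ZZX}. Each function $\varphi$ in one of two classes $\Phi_m$ and $\Psi_m$ defines a radial Orlicz sum $\rp(K_1,\dots,K_m)$ of star sets in $\R^n$. (The definitions are recalled in Section~\ref{prelim}.) Write $V$ for volume and $\varphi_0(x_1,\dots,x_m)=\varphi(x_1^{1/n},\dots,x_m^{1/n})$. The dual Orlicz-Brunn-Minkowski inequality \cite[Theorem~4.1]{GHWY} says that
\begin{equation}\label{old}
\varphi_0\left(\frac{V(K_1)}{V(\rp(K_1,\dots,K_m))},\dots,
\frac{V(K_m)}{V(\rp(K_1,\dots,K_m))}\right)\ge 1
\end{equation}
when $\varphi_0$ is concave, and that the reverse holds when $\varphi_0$ is convex.

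This inequality has since been extended to measures by Hou and Ye \cite{HY} and to general dual volumes by Gardner, Hug, Weil, Xing, and Ye \cite[Section~7]{GHWXY}. Like the original, these extensions come from Jensen's inequality and assume convexity or concavity. In another direction, Alonso-Guti\'errez, Henk, and Hern\'andez Cifre \cite{AHH} used the moment problem to characterize the tuples of dual mixed volumes of two star bodies.

Our purpose is to find the best upper and lower bounds for the volume of a radial Orlicz sum for every $\varphi$, both for star sets and for convex bodies. Star sets, the easier case, are treated in Section~\ref{star}. There we find the exact range of the volume and deduce that \eqref{old} always holds if and only if the set $\{\varphi_0\ge1\}$ is convex. The equality condition is also extended from star bodies to all star sets.

The extremal star sets are usually far from convex, so the problem for convex bodies is a different one. Its solution, Theorem~\ref{main}, is our main result. Let $F$ be the function defined by $\varphi_0(x/F(x))=1$.

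\smallskip
{\em Let $\varphi\in\Phi_2\cup\Psi_2$ and $a,b>0$. As $K$ and $L$ run through the convex bodies in $\R^n$ with the origin in their interiors and with volumes $a$ and $b$, the values of $V(K\rp L)$ are exactly the numbers
$$
\beta f(\beta)+(1-\alpha)f(\alpha)+(n-1)\int_\alpha^\beta f(\lambda)\,d\lambda,\qquad 0<\alpha\le\beta<1,
$$
where
$$
f(\lambda)=F\left(a\Big(\frac{\alpha}{\lambda}\Big)^n,\ b\Big(\frac{1-\beta}{1-\lambda}\Big)^n\right).
$$
Every value is attained by a pair of homothetic simplices.}
\smallskip

The bound in \eqref{old} corresponds to $\alpha=\beta$. The theorem applies equally to dual Orlicz mixed volumes, and so for convex bodies it also removes the hypothesis from the dual Orlicz-Minkowski inequality \cite[Theorem~6.1]{GHWY}. Several functionals can even be prescribed at once, as we prove in Theorem~\ref{simul}.

\smallskip
{\em The volumes and any $n$ dual Orlicz mixed volumes of two convex bodies in $\R^n$ with the origin in their interiors are simultaneously those of two homothetic simplices. This is false with $n+1$ in place of $n$.}
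\smallskip

In particular, homothetic simplices realize all dual Steiner polynomials of pairs of convex bodies. This is a counterpart for convex bodies of the characterization in \cite{AHH}, and a dual analog of Shephard's theorem \cite{She} on the mixed volumes of two convex bodies.

Section~\ref{symm} gives the best dimension-free bounds for origin-symmetric convex bodies. To cover all such bodies when $n\ge3$, we need the log-Brunn-Minkowski inequality, for which we rely on the recent preprint \cite{OAI}. The results stated above do not use it. We do not determine the exact range for origin-symmetric bodies in a fixed dimension. In Section~\ref{remainder} we return to the functions allowed in \cite{GHWY} and sharpen \eqref{old}, for two convex bodies, by an optimal remainder term. Section~\ref{three} shows that the reduction to simplices has no analog for $m\ge3$.

The methods have several precedents. Section~\ref{star} is close in spirit to \cite{AHH} and to the work of Harremo\"es and Vajda \cite{HV} and Guntuboyina, Saha, and Schiebinger \cite{GSS} on $f$-divergences. For convex bodies, we apply to the function $t\mapsto V(K\cap tL)$ the idea of counting degrees of freedom at an extreme point, taken from the approach of Fradelizi and Gu\'edon \cite{FG1,FG2} to localization. A link between this function and volumes of certain radial sums was used by Saroglou \cite[Section~4]{Sar2}.

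\section{Definitions and preliminaries}\label{prelim}

Throughout, $m,n\ge2$, $\N=\{1,2,\dots\}$, $o$ is the origin, and $|x|_1=\sum_j|x_j|$. A {\em star set} is a set $K=\{cu:u\in S^{n-1},\ 0\le c\le\rho_K(u)\}$, where the {\em radial function} $\rho_K\ge0$ is bounded and Borel measurable. We extend $\rho_K$ to $\R^n\setminus\{o\}$ by homogeneity of degree $-1$. Star sets form the class $\cS^n$, those with $\rho_K>0$ the class $\cS^n_+$, and those with $\rho_K$ positive and continuous the class $\cS^n_{c+}$. The class of convex bodies with $o$ in their interiors is $\cK$. Homotheties have positive ratio. We write $\sigma$ for $1/n$ times spherical Lebesgue measure, so that $V(K)=\int\rho_K^n\,d\sigma$.

As in \cite{GHWY}, $\Phi_m$ consists of the continuous functions $\varphi$ on $D=[0,\infty)^m$ that increase strictly in each variable, vanish at $o$, and tend to $\infty$ along each ray from $o$. The class $\Psi_m$ consists of the positive continuous functions on $D=(0,\infty)^m$ that decrease strictly in each variable and run from $\infty$ to $0$ along each ray from $o$. We call $K_1,\dots,K_m$ {\em admissible} if they belong to $\cS^n$ in the first case and to $\cS^n_+$ in the second.

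For $x\in D\setminus\{o\}$, let $F_\varphi(x)$ be the unique positive number with $\varphi_0(x/F_\varphi(x))=1$, and let $F_\varphi(o)=0$. Then $F_\varphi$ is continuous, increasing, and homogeneous of degree $1$ on $D$. For admissible sets put
$$X(u)=(\rho_{K_1}(u)^n,\dots,\rho_{K_m}(u)^n),\qquad u\in S^{n-1}.$$
Their {\em radial Orlicz sum} is the star set with radial function $F_\varphi(X)^{1/n}$. This operation commutes with invertible linear maps \cite[Section~3]{GHWY}. With the notation
$$I_F(K_1,\dots,K_m)=\int_{S^{n-1}}F(X)\,d\sigma,$$
the volume of the sum is $I_{F_\varphi}(K_1,\dots,K_m)$. If $F$ is continuous on $[0,\infty)^m$, homogeneous of degree $1$, and strictly increasing in each variable, then $F=F_\varphi$ for the function $\varphi\in\Phi_m$ with $\varphi_0=F$.

Let $\cF$ be the space of all continuous functions $F:(0,\infty)^2\to\R$ that are homogeneous of degree $1$. If $\phi:(0,\infty)\to\R$ is continuous and $F(x,y)=x\phi((y/x)^{1/n})$, then for $K,L\in\cS^n_{c+}$,
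\begin{equation}\label{dmv}
I_F(K,L)=\int_{S^{n-1}}\phi(\rho_L/\rho_K)\rho_K^n\,d\sigma=\widetilde V_\phi(K,L)
\end{equation}
is the {\em dual Orlicz mixed volume}. Every $F\in\cF$ arises in this way.

We use the Fenchel-Bunt theorem \cite[Theorem~18]{Egg}: each point in the convex hull of a connected subset of an $m$-dimensional affine space is a convex combination of at most $m$ points of the subset. Second derivatives of concave functions are understood as measures.

\section{Dual Brunn-Minkowski-type inequalities for star sets}\label{star}

\begin{thm}\label{starthm}
Let $\varphi\in\Phi_m\cup\Psi_m$, $F=F_\varphi$, and $v\in D\setminus\{o\}$. The set of volumes of $\rp(K_1,\dots,K_m)$, for admissible sets with $V(K_j)=v_j$, $j=1,\dots,m$, is the interval
$$R(v)=\{F(z_1)+\dots+F(z_m):z_1,\dots,z_m\in D,\ z_1+\dots+z_m=v\}.$$
If all $v_j$ are positive, the infimum and supremum are unchanged when the $K_j$ are required to be origin-symmetric members of $\cS^n_{c+}$.
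\end{thm}

\begin{proof}
The set $R(v)$ is a continuous image of a convex set, hence an interval. We may assume that $|v|_1=1$. Given the $K_j$, the measure $d\mu=|X|_1\,d\sigma$ is a probability measure on $\{X\ne o\}$, and
$$\big(v,I_F(K_1,\dots,K_m)\big)=\int\frac{(X,F(X))}{|X|_1}\,d\mu.$$
The integrand is bounded and takes values in $\Gamma=\{(x,F(x)):x\in D,\ |x|_1=1\}$. The mean of an integrable map into a finite-dimensional convex set lies in that set, by separation and induction on the dimension. So the left side is in the convex hull of $\Gamma$. Since $\Gamma$ is connected and lies in an $m$-dimensional affine space, this point is a combination $\sum_{i\le k}\lambda_i(x_i,F(x_i))$ of points of $\Gamma$ with $k\le m$ and $\lambda_i>0$. Splitting a term if necessary, we may take $k=m$. With $z_i=\lambda_ix_i$, we see that the volume of the sum is in $R(v)$.

Conversely, given $z_1,\dots,z_m$, partition $S^{n-1}$ into origin-symmetric Borel sets $\omega_1,\dots,\omega_m$ of positive measure and put $X=z_i/\sigma(\omega_i)$ on $\omega_i$. This defines admissible sets with volumes $v_j$ whose sum has volume $\sum_iF(z_i)$. For the last assertion, approximate $X$ boundedly and almost everywhere by even continuous maps into $(0,\infty)^m$, rescale each coordinate to restore its integral, and use dominated convergence.
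\end{proof}

\begin{cor}\label{iff}
For $\varphi\in\Phi_m\cup\Psi_m$, the following are equivalent.

\noindent{\rm(i)} Inequality \eqref{old} holds for all admissible sets, not all of volume zero.

\noindent{\rm(ii)} Inequality \eqref{old} holds for all origin-symmetric convex bodies.

\noindent{\rm(iii)} The set $\{\varphi_0\ge1\}$ is convex.

\noindent The same is true for the reverse inequality and the set $\{\varphi_0\le1\}$. When either inequality is valid and $\{\varphi_0=1\}$ contains no line segment, equality holds if and only if the $\rho_{K_j}$ are almost everywhere constant multiples of a single function.
\end{cor}

\begin{proof}
Let $F=F_\varphi$ and $v=\int X\,d\sigma$. For $\varphi\in\Phi_m$, inequality \eqref{old} means that $I_F\le F(v)$, and $\{\varphi_0\ge1\}=\{F\ge1\}$. For $\varphi\in\Psi_m$, it means that $I_F\ge F(v)$, and $\{\varphi_0\ge1\}=\{F\le1\}$. By homogeneity, $\{F\ge1\}$ is convex precisely when $F$ is concave, and $\{F\le1\}$ is convex precisely when $F$ is convex. We treat the inequality $I_F\le F(v)$; for the other one, replace $F$ by $-F$ below.

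If $F$ is concave, it is superadditive, and Theorem~\ref{starthm} gives $I_F\le F(v)$. If it is not concave, there is a segment $\{x+se:|s|\le1\}$ in $(0,\infty)^m$ on which $F$ is somewhere below its chord $l(s)$. For small $\eta>0$, the function $F(x+se)-l(s)+\eta(1-s^2)$ then has its minimum at an interior point $s_0$. With $z=x+s_0e$, it follows that
$$F(z+se)\ge F(z)+cs+\eta s^2$$
for some $c$ and all small $|s|$. For small $\ee>0$, the map $X(u)=z+\ee(u_1^2-u_2^2)e$ defines origin-symmetric bodies that are $C^2$-close to balls and therefore convex. For these, $v=\sigma(S^{n-1})z$ and $I_F>F(v)$. This proves the equivalences.

For the equality condition, we discard the coordinates with $v_j=0$, since there $\rho_{K_j}=0$ almost everywhere. Then there is a linear function $l\ge F$ with $l(v)=F(v)$. Equality holds if and only if $X$ lies almost everywhere in the convex cone $\{l=F\}$. This cone is the ray through $v$, for otherwise $\{F=1\}$ would contain a segment.
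\end{proof}

As an example not covered by \eqref{old}, take $\varphi(x_1,x_2)=x_1^{n/2}+x_2^{2n}$. On the curve $\{\varphi_0=1\}$, given by $x=(1-y^2)^2$, $0\le y\le1$, we have $\frac{27}{32}x+y\le1\le x+\sqrt{32/27}\,y$. Therefore
$$\tfrac{27}{32}V(K)+V(L)\le V(K\rp L)\le V(K)+\sqrt{\tfrac{32}{27}}\,V(L).$$
The two lines meet the curve at $y\in\{1/3,1\}$ and $y\in\{0,\sqrt{2/3}\}$, respectively, so by Theorem~\ref{starthm} both bounds are attained when $V(K)=V(L)$.

\section{Intersection profiles}\label{profiles}

Let $J=[p,q]\subset(0,\infty)$. A {\em profile on $J$} is a function
$$G(\tau)=\int_J\min\{x,\tau\}\,d\nu(x),\qquad\tau>0,$$
where $\nu$ is a nonzero finite Borel measure on $J$. Equivalently, $G$ is concave, equal to $b\tau$ for $\tau\le p$, and equal to $a$ for $\tau\ge q$, for some $a,b>0$. Here $\nu=-G''$, $b=\nu(J)$, and $a=\int x\,d\nu$. We call $(a,b)$ the {\em type} of $G$. For $F\in\cF$, let
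$$I_F(G)=\int_JF(x,1)\,d\nu(x).$$
This functional extends linearly to differences of profiles. Uniform convergence of profiles on $J$ is equivalent to weak convergence of their measures. Hence $I_F$ is continuous, and the profiles on $J$ of a given type form a compact set.

For $K,L\in\cS^n_{c+}$, let $\nu$ be the image of $\rho_L^n\,d\sigma$ under $\rho_K^n/\rho_L^n$. Its profile is
$$G_{K,L}(\tau)=\int\min\{\rho_K^n,\tau\rho_L^n\}\,d\sigma=V(K\cap\tau^{1/n}L).$$
This has type $(V(K),V(L))$, and
\begin{equation}\label{same}
I_F(K,L)=I_F(G_{K,L}),\qquad F\in\cF.
\end{equation}

For $d\in\N\cup\{\infty\}$, let $\cP_d$ be the class of profiles $G$ for which the function
\begin{equation}\label{w}
w(t)=\begin{cases}G(t^d)^{1/d},\quad t>0,&\text{if }d\in\N,\\ \log G(e^t),\quad t\in\R,&\text{if }d=\infty,\end{cases}
\end{equation}
is concave. This is a closed condition on profiles.

\begin{lem}\label{basic}
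{\rm(i)} Let $G>0$ equal $b\tau$ for $\tau\le p$ and $a$ for $\tau\ge q$. If the function \eqref{w} is concave, then $G\in\cP_d$. In particular, for $d\in\N$, the members of $\cP_d$ on $[p,q]$ correspond bijectively to the profiles $w$ on $[p^{1/d},q^{1/d}]$.

\noindent{\rm(ii)} If $K,L\in\cK$, then $G_{K,L}\in\cP_n$.
\end{lem}

\begin{proof}
(i) Write $w$ as the infimum of its supporting affine functions. Then $G$ is an infimum of functions $(y+z\tau^{1/d})^d$ with $y,z\ge0$, or of functions $c\tau^z$ with $c>0$ and $0\le z\le1$. These are concave, so $G$ is a profile.

(ii) Apply the Brunn-Minkowski inequality to the inclusion
$$(1-\lambda)(K\cap sL)+\lambda(K\cap tL)\subset K\cap((1-\lambda)s+\lambda t)L,$$
which holds for $s,t>0$ and $0\le\lambda\le1$.
\end{proof}

Call $G\in\cP_d$ {\em elementary} if $w''$ is supported on at most two points. For $d\in\N$, put $A=a^{1/d}$ and $B=b^{1/d}$. The elementary profiles of type $(a,b)$ are then given by
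\begin{equation}\label{elem}
\begin{split}
w(t)&=\min\{\alpha A,\beta Bt\}+\min\{(1-\alpha)A,(1-\beta)Bt\}\\
&=\min\{Bt,\ \alpha A+(1-\beta)Bt,\ A\},\qquad0<\alpha\le\beta<1.
\end{split}
\end{equation}
For $d=\infty$, they are
\begin{equation}\label{eleminf}
G(\tau)=\min\{b\tau,\ e^{-\ell}a^\theta(b\tau)^{1-\theta},\ a\},\qquad0<\theta<1,\quad\ell\ge0.
\end{equation}

\begin{lem}\label{formula}
Let $F\in\cF$. The value of $I_F$ at the profile given by \eqref{elem} is
$$E_d(\alpha,\beta)=\beta f(\beta)+(1-\alpha)f(\alpha)+(d-1)\int_\alpha^\beta f(\lambda)\,d\lambda,$$
where $f=F(P,Q)$, $P(\lambda)=a(\alpha/\lambda)^d$, and $Q(\lambda)=b((1-\beta)/(1-\lambda))^d$. Its value at the profile \eqref{eleminf} is
$$E_\infty(\theta,\ell)=\theta f(\ell)+(1-\theta)f(0)+\int_0^\ell f(\lambda)\,d\lambda,$$
where $f=F(P,Q)$, $P(\lambda)=ae^{-\lambda/\theta}$, and $Q(\lambda)=be^{-(\ell-\lambda)/(1-\theta)}$.
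\end{lem}

\begin{proof}
In both cases, parametrize the interval on which the middle term gives the minimum by $\tau=P(\lambda)/Q(\lambda)$, a decreasing function of $\lambda$. Then $G(\tau)=P(\lambda)$ and $F(\tau,1)Q(\lambda)=f(\lambda)$.

In the first case, the middle piece of $G$ has derivative $(1-\lambda)Q(\lambda)$, and $Q(\beta)=b$. In terms of $\lambda$, the measure $-G''$ therefore consists of a mass $\beta Q(\beta)$ at $\beta$, a mass $(1-\alpha)Q(\alpha)$ at $\alpha$, and the density $((1-\lambda)Q)'=(d-1)Q$ between them. In the second case, the derivative is $(1-\theta)Q(\lambda)$, and $Q(\ell)=b$. We obtain masses $\theta Q(\ell)$ at $\ell$ and $(1-\theta)Q(0)$ at $0$, and the density $(1-\theta)Q'=Q$. Integrating $F(\tau,1)$ gives the formulas.
\end{proof}

The dependence of $E_d$ on $F$, $a$, and $b$ is suppressed in the notation. The next lemma is the main step.

\begin{lem}\label{reduce}
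Let $d,k\in\N$, $F_1,\dots,F_k\in\cF$, and $G_0\in\cP_d$. There is a $G\in\cP_d$ of the same type as $G_0$ such that $I_{F_i}(G)=I_{F_i}(G_0)$ for $i=1,\dots,k$ and $w''$ is supported on at most $k+1$ points.
\end{lem}

\begin{proof}
Let $\Lambda$ be the linear map that assigns to a profile its type and the values of $I_{F_1},\dots,I_{F_k}$. It takes values in $\R^{k+2}$. Let $G_0$ be a profile of type $(a,b)$ on $J=[p,q]$, where $p<q$. The set $Z$ of profiles $G\in\cP_d$ on $J$ with $\Lambda(G)=\Lambda(G_0)$ is compact. For $s\in J$, the set $Z_s=\{G\in Z:G(s)=a\}$ consists of those members of $Z$ that are profiles on $[p,s]$. By compactness there is a least $s$ with $Z_s\ne\emptyset$. Choose $G\in Z_s$ maximizing $\int_JG(\tau)^2\,d\tau$. By strict convexity, $G$ is not the midpoint of two distinct members of $Z_s$.

Let $w$ be given by \eqref{w} and let $\mu=-w''$. For $\psi\in L^\infty(\mu)$, define $z_\psi$ and $H_\psi$ by
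$$z_\psi(t)=\int\min\{r,t\}\psi(r)\,d\mu(r),\qquad H_\psi(t^d)=w(t)^{d-1}z_\psi(t).$$
If $|\psi|\le1/2$, then $w\pm z_\psi$ are profiles on $[p^{1/d},s^{1/d}]$, with measures $(1\pm\psi)\mu$. A weighted geometric mean of positive concave functions is concave, so
$$w^{(d-1)/d}(w\pm z_\psi)^{1/d}$$
are profiles on the same interval. By Lemma~\ref{basic}(i), $G\pm H_\psi$ are members of $\cP_d$ on $[p,s]$. If also $\Lambda(H_\psi)=0$, both belong to $Z_s$. Then $H_\psi=0$, and hence $\psi\mu=-z_\psi''=0$. By scaling, the linear map
\begin{equation}\label{inj}
L^\infty(\mu)\to\R^{k+2},\qquad\psi\mapsto\Lambda(H_\psi),
\end{equation}
is injective. So the support of $\mu$ has at most $k+2$ points.

Suppose that it has exactly $k+2$, say $\mu=\sum_ic_i^*\delta_{r_i}$ with $c_i^*>0$ and $r_1<\dots<r_{k+2}$. Then \eqref{inj} is an isomorphism. For $c\in(0,\infty)^{k+2}$ and $r\in[r_{k+1},r_{k+2}]$, define $G_{c,r}\in\cP_d$ by
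$$G_{c,r}(t^d)=\left(\sum_{i=1}^{k+1}c_i\min\{r_i,t\}+c_{k+2}\min\{r,t\}\right)^d.$$
The map $\Theta(c,r)=\Lambda(G_{c,r})$ is continuous. Expanding the power shows that $\Theta(\cdot,r_{k+2})$ is a polynomial map whose derivative at $c^*$ is $d$ times the map \eqref{inj}. It therefore has a continuous local inverse $\Xi$ near $\Lambda(G)$.

Fix a small closed ball $U$ centered at $c^*$. If $r<r_{k+2}$ is close enough to $r_{k+2}$, the map
$$c\mapsto c^*+c-\Xi(\Theta(c,r))$$
is defined on $U$ and uniformly close to the constant $c^*$, so it maps $U$ into itself. By Brouwer's theorem it has a fixed point $c$, and then $\Theta(c,r)=\Lambda(G)$. Thus $G_{c,r}\in Z_{r^d}$ with $r^d<s$, contrary to the choice of $s$.
\end{proof}

\begin{lem}\label{reduceinf}
Let $F\in\cF$ and $G_0\in\cP_\infty$. Then $I_F(G_0)=I_F(G)$ for some elementary $G\in\cP_\infty$ of the same type.
\end{lem}

\begin{proof}
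Let $G_0$ be a profile on a nondegenerate interval $J$, and let $Z$ be the compact set of members of $\cP_\infty$ on $J$ of the same type. Among the maximizers of $I_F$ on $Z$, choose $G$ maximizing $\int_JG(\tau)^2\,d\tau$. Then $G$ is not the midpoint of two distinct members of $Z$.

Suppose that the support of $\mu=-w''$ has at least three points. There is then a nonzero $\psi\in L^\infty(\mu)$ with $\int\psi\,d\mu=\int r\psi(r)\,d\mu(r)=0$. The function $z(t)=\int\min\{r,t\}\psi(r)\,d\mu(r)$ is Lipschitz, vanishes outside $\log J$, and satisfies $z''=-\psi\mu\ne0$. After scaling, $|\psi|\le1/2$ and $|z|\le1/2$. Then
$$\big(w+\log(1\pm z)\big)''=-\left(1\pm\frac{\psi}{1\pm z}\right)\mu-\frac{(z')^2}{(1\pm z)^2}\,dt\le0.$$
By Lemma~\ref{basic}(i), the two functions $G(\tau)(1\pm z(\log\tau))$ belong to $Z$, a contradiction. Hence $G$ is elementary, and $I_F(G)\ge I_F(G_0)$.

The same argument for $-F$ gives an elementary profile at which $I_F$ is at most $I_F(G_0)$. Since $E_\infty$ is continuous on the connected set $(0,1)\times[0,\infty)$, it takes the value $I_F(G_0)$.
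\end{proof}

\section{Dual Brunn-Minkowski-type inequalities for convex bodies}\label{convex}

Define linear forms on $\R^n$ by $l_0(x)=c(x_1+\dots+x_n)$ and $l_i(x)=-cx_i$, $i=1,\dots,n$, where $c=(n!)^{-1/n}$. For $\xi=(\xi_0,\dots,\xi_n)\in(0,\infty)^{n+1}$, let
$$T(\xi)=\{x\in\R^n:l_i(x)\le\xi_i,\ i=0,\dots,n\}.$$
These are mutually homothetic simplices in $\cK$, and $V(T(\xi))=|\xi|_1^n$. Up to a volume-preserving linear map, every pair of homothetic simplices in $\cK$ is of the form $T(\xi),T(\eta)$. The family is closed under dilatation and intersection, and so
\begin{equation}\label{simplex}
V(T(\xi)\cap tT(\eta))^{1/n}=\sum_{i=0}^n\min\{\xi_i,t\eta_i\}.
\end{equation}

\begin{thm}\label{main}
Let $F\in\cF$ and $a,b>0$. Then
$$\{I_F(K,L):K,L\in\cK,\ V(K)=a,\ V(L)=b\}=\{E_n(\alpha,\beta):0<\alpha\le\beta<1\}.$$
The value $E_n(\alpha,\beta)$ is attained by
\begin{equation}\label{extremal}
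K=a^{1/n}T\big(\alpha,\tfrac{1-\alpha}{n},\dots,\tfrac{1-\alpha}{n}\big),\qquad
L=b^{1/n}T\big(\beta,\tfrac{1-\beta}{n},\dots,\tfrac{1-\beta}{n}\big).
\end{equation}
In particular, for every $\varphi\in\Phi_2\cup\Psi_2$ and all $K,L\in\cK$ with volumes $a$ and $b$,
$$\inf E_n\le V(K\rp L)\le\sup E_n,$$
where $E_n$ is formed with $F=F_\varphi$, and both bounds are best possible.
\end{thm}

\begin{proof}
By Lemma~\ref{basic}(ii), $G_{K,L}\in\cP_n$. Lemma~\ref{reduce} with $k=1$ and \eqref{same} yield an elementary $G\in\cP_n$ of type $(a,b)$ with $I_F(G)=I_F(K,L)$. By Lemma~\ref{formula}, this is a value of $E_n$. Conversely, \eqref{simplex} shows that the profile of the pair \eqref{extremal} is given by \eqref{elem} with $d=n$.
\end{proof}

In view of \eqref{dmv}, Theorem~\ref{main} also gives the optimal dual Orlicz-Minkowski inequalities $\inf E_n\le\widetilde V_\phi(K,L)\le\sup E_n$ for convex bodies and every continuous $\phi$. Here the bounds may be infinite.

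\begin{thm}\label{simul}
Let $F_1,\dots,F_n\in\cF$ and $K,L\in\cK$. There are homothetic simplices $K',L'\in\cK$ such that $V(K')=V(K)$, $V(L')=V(L)$, and
$$I_{F_i}(K',L')=I_{F_i}(K,L),\qquad i=1,\dots,n.$$
For every $n\ge2$, the corresponding statement for $n+1$ functions is false.
\end{thm}

\begin{proof}
Apply Lemma~\ref{reduce} to $G_{K,L}$ with $d=k=n$. Splitting a term if necessary, we can write the resulting function $w$ as $\sum_{i=0}^n\eta_i\min\{r_i,t\}$ with all $\eta_i,r_i>0$. Put $\xi_i=r_i\eta_i$. By \eqref{same} and \eqref{simplex}, $K'=T(\xi)$ and $L'=T(\eta)$ are as required.

For the second statement, let $L=[-1,1]^n$ and $K=\prod_{i=1}^n[-s_{2i-1},s_{2i}]$. Here $s_1,\dots,s_{2n-1}$ are distinct and slightly larger than $1$, and $s_{2n}>0$ is chosen so that $V(K)=2^n$. The ratio $\rho_K/\rho_L$ equals $s_j$ near the corresponding coordinate direction. So there is a $\kappa>0$ such that $-G_{K,L}''$ has mass at least $\kappa$ at each point $s_j^n$.

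Choose $\ee>0$ so small that the intervals $J_j=[s_j^n-\ee,s_j^n+\ee]$, $j=1,\dots,n+1$, are disjoint and lie in $(1,\infty)$; note that $n+1\le2n-1$. Let $f_j$ be continuous and supported in $J_j$, with $0\le f_j\le1=f_j(s_j^n)$, and let $F_j(x,y)=yf_j(x/y)$. Then $I_{F_j}(K,L)\ge\kappa$.

Suppose that $T(\xi),T(\eta)$ have the same volumes and the same values of $I_{F_j}$ as $K,L$. Then $|\xi|_1=|\eta|_1=2$. Away from the $n+1$ points $(\xi_i/\eta_i)^n$, their profile is locally of the form $(y+z\tau^{1/n})^n$ with $y,z\in[0,2]$. The second derivative of such a function is bounded on $[1,\infty)$ by a constant $C_n$. If $\ee$ was chosen with $2\ee C_n<\kappa$, each $J_j$ must therefore contain one of these $n+1$ points. Hence $\xi_i>\eta_i$ for every $i$, which contradicts $|\xi|_1=|\eta|_1$.
\end{proof}

Taking $F_i(x,y)=x^{1-i/n}y^{i/n}$, we obtain the following result for ordinary radial addition $\widetilde+$.

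\begin{cor}
If $K,L\in\cK$, there are homothetic simplices $K',L'\in\cK$ such that $V(K\widetilde+\,tL)=V(K'\widetilde+\,tL')$ for all $t\ge0$.
\end{cor}

\section{Origin-symmetric convex bodies}\label{symm}

A pair $K,L\in\cK$ has {\em property} (B) if $t\mapsto\log V(K\cap e^tL)$ is concave, that is, if $G_{K,L}\in\cP_\infty$. This holds for $1$-unconditional convex bodies \cite{CFM} and for origin-symmetric convex bodies in the plane \cite[Theorem~2]{LB}.

The log-Brunn-Minkowski inequality, conjectured in \cite{BLYZ}, is the main theorem of \cite{OAI}. It states that for origin-symmetric convex bodies $M_0,M_1$ in $\R^n$ with support functions $h_0,h_1$, and $0\le\lambda\le1$, the set
$$\{x:x\cdot u\le h_0(u)^{1-\lambda}h_1(u)^\lambda\text{ for all }u\in S^{n-1}\}$$
has volume at least $V(M_0)^{1-\lambda}V(M_1)^\lambda$. If $M_i=K\cap e^{t_i}L$, this set lies in $K\cap e^{(1-\lambda)t_0+\lambda t_1}L$. Thus, as Saroglou \cite[Theorem~1.6]{Sar1} observed, the inequality gives property (B) for every pair of origin-symmetric convex bodies.

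\begin{thm}\label{symthm}
Let $F\in\cF$ and let $K,L\in\cK$ have property {\rm(B)} and volumes $a$ and $b$. Then
$$\inf E_\infty\le I_F(K,L)\le\sup E_\infty.$$
If $n\theta$ is an integer, $E_\infty(\theta,\ell)$ is attained by two origin-symmetric coordinate boxes in $\R^n$. Consequently, these are the best bounds for such pairs that depend on $F$, $a$, and $b$, but not on $n$.
\end{thm}

\begin{proof}
The inequalities follow from \eqref{same} and Lemmas~\ref{formula} and~\ref{reduceinf}. Let $\tau_0=(a/b)e^{-\ell/\theta}$ and $\tau_1=(a/b)e^{\ell/(1-\theta)}$. Let $L$ be the origin-symmetric coordinate cube of volume $b$, and obtain $K$ from it by multiplying $n\theta$ coordinates by $\tau_0^{1/n}$ and the others by $\tau_1^{1/n}$. Then
$$G_{K,L}(\tau)=b\min\{\tau_0,\tau\}^\theta\min\{\tau_1,\tau\}^{1-\theta},$$
which is \eqref{eleminf}. The last statement follows from the continuity of $E_\infty$.
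\end{proof}

For radial Orlicz sums, these bounds depend on $\varphi$ and $n$ only through $\varphi_0$, just as \eqref{old} does.

The bounds in Theorems~\ref{starthm}, \ref{main}, and~\ref{symthm} are different in general. Let
$$\varphi_0(x,y)=F(x,y)=3(x+y)-\min\{|x-2y|,|2x-y|\}$$
and $a=b=1$. We claim that the three upper bounds for $V(K\rp L)$ are, in this order,
\begin{equation}\label{threevalues}
6\ >\ 8-3\left(\frac{2}{1+2^{1/n}}\right)^n\ >\ 8-\frac{3}{\sqrt2}.
\end{equation}
The first comes from $z_1=(1/3,2/3)$ and $z_2=(2/3,1/3)$. For the others, note that
$$F(x,1)=2(x+1)+4\min\{x,1/2\}-3\min\{x,1\}+2\min\{x,2\}.$$
Let $G\in\cP_d$ have type $(1,1)$, and put $y=G(1/2)$ and $z=G(2)$. Concavity of $w$ gives $G(1)\ge M_d(y,z)$, where
$$M_n(y,z)=\left(\frac{(2y)^{1/n}+z^{1/n}}{1+2^{1/n}}\right)^n,\qquad M_\infty(y,z)=\sqrt{yz}.$$
Hence $I_F(G)\le4+4y+2z-3M_d(y,z)$. The right side is convex, and $(y,z)$ lies in the quadrilateral given by $y\le1/2$, $z\le1$, and $y\le z\le4y$. At the vertices $(0,0)$, $(1/2,1/2)$, and $(1/4,1)$, the right side is $4$, $11/2$, and $11/2$. At $(1/2,1)$ it takes the larger value shown in \eqref{threevalues}, and this is attained by the elementary profile with corners at $1/2$ and $2$. For $d=\infty$ this profile has $\theta=1/2$, so boxes attain the last bound in every even dimension.

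\begin{rem}
{\em In a fixed dimension, origin-symmetric coordinate boxes do not play the role that simplices play in Theorem~\ref{main}. Let $K$ be a ball and $L$ a ball with two opposite caps of relative height $\ee$ removed, both centered at $o$ and of volume $1$. The ratio $\rho_K/\rho_L$ has minimum $t_0=1-O(\ee^{3/2})$ and maximum $t_0/(1-\ee)$. For small $\ee$, choose $t_1<t_0/(1-\ee)$ with $t_0^{n-1}t_1>1$, and put $c=t_0^{n-1}(t_0-t_1^{-1/(n-1)})>0$. The quantity
$$W(K,L)=c\big(V(K)-V(K\cap t_1L)\big)-\big(V(t_0L)-V(K\cap t_0L)\big)$$
is positive for this pair. For two boxes of volume $1$, the ratios of corresponding sides have product $1$. Either all are at most $t_1$, and the first bracket vanishes, or one is less than $t_1^{-1/(n-1)}$, and the second bracket is at least $c$. In both cases $W\le0$. Finally, for large $C$ the functional $W(K,L)+C(V(K)+V(L))$ is the volume of a radial Orlicz sum.}
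\end{rem}

\section{Optimal remainder terms}\label{remainder}

Stability in the dual Brunn-Minkowski theory was studied by Gardner and Vassallo \cite{GV}. We give the best form of \eqref{old} for two convex bodies in terms of their volumes $a,b$ and their overlap
$$\gamma=V(a^{-1/n}K\cap b^{-1/n}L)\in(0,1].$$
Note that $2(1-\gamma)$ is the volume of the symmetric difference of the normalized bodies. The use of a supporting line below follows the treatment of Pinsker-type inequalities by Reid and Williamson \cite{RW}.

\begin{thm}\label{stab}
Let $F\in\cF$ be concave and let $K,L\in\cK$. Then
\begin{equation}\label{stabeq}
I_F(K,L)\le\sup\{E_n(\alpha,\beta):\beta-\alpha=1-\gamma^{1/n}\}\le F(a,b),
\end{equation}
and the first inequality is best possible for all $a$, $b$, and $\gamma$. If $K,L$ have property {\rm(B)}, then also $I_F(K,L)\le\sup_\theta E_\infty(\theta,-\log\gamma)$. For convex $F$, the reverse inequalities hold with infima.
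\end{thm}

\begin{proof}
If $\gamma=1$, the bodies are dilatates and all terms equal $F(a,b)$. Let $\gamma<1$, and let $w$ correspond to $G_{K,L}$ with $d=n$. Then $w(A/B)=\gamma^{1/n}A<A$. Let $y+zt$ be an affine function supporting $w$ at $A/B$. We have $z>0$ because $w(t)=A$ for large $t$, and $y>0$ because $w(t)=Bt$ for small $t$. Thus $y=\alpha A$ and $z=(1-\beta)B$, where $0<\alpha<\beta<1$ and $\beta-\alpha=1-\gamma^{1/n}$. It follows that $G_{K,L}$ is dominated by the profile given by \eqref{elem}, which has the same type.

On a compact interval $J$ carrying both profiles, concavity of $F$ gives
$$F(x,1)=c_0+c_1x+\int_J\min\{x,\tau\}\,d\kappa(\tau)$$
for some constants $c_0,c_1$ and a finite measure $\kappa\ge0$. So $I_F(G)=c_0b+c_1a+\int_JG\,d\kappa$ is increasing in $G$ among profiles on $J$ of type $(a,b)$. This proves the first inequality. The pair \eqref{extremal} has overlap $(1-\beta+\alpha)^n$, which shows that it is best possible. Jensen's inequality for this pair gives the second inequality.

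Under property (B), a supporting line of $\log G_{K,L}(e^t)$ at $t=\log(a/b)$ has slope $1-\theta\in(0,1)$, for the same reasons. Then $G_{K,L}$ is dominated by \eqref{eleminf} with $\ell=-\log\gamma$, and we conclude as before. For convex $F$, consider $-F$.
\end{proof}

For example, let $n=2$, $F(x,y)=\sqrt{xy}$, and $s=\sqrt\gamma$. With $z=\alpha(1-\beta)$ and $\alpha+1-\beta=s$, Lemma~\ref{formula} gives
$$E_2(\alpha,\beta)=\sqrt{ab}\left(s+z\log\Big(1+\frac{1-s}{z}\Big)\right).$$
This increases with $z$, whose largest value is $s^2/4$. Therefore, for planar convex bodies, Lutwak's dual Brunn-Minkowski inequality improves to
$$V(K\widetilde+L)\le V(K)+V(L)+\left(2s+s^2\log\frac{2-s}{s}\right)\sqrt{V(K)V(L)}.$$
For all volumes and every $s\in(0,1]$, equality holds for a pair of homothetic triangles.

\section{Three or more convex summands}\label{three}

Our last result explains the restriction to two summands in Section~\ref{convex}.

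\begin{thm}
Let $m\ge3$ and $n\ge2$. There are $\varphi\in\Phi_m$ and $v\in(0,\infty)^m$ with the following property. The maximum of $V(\rp(K_1,\dots,K_m))$ over all $K_j\in\cK$ with $V(K_j)=v_j$ is attained by smooth origin-symmetric bodies, but for each $N\ge n+1$ the supremum over polytopes with at most $N$ vertices is strictly smaller.
\end{thm}

\begin{proof}
Consider the closed cone
$$C=\{c(1,z,z^2,1,\dots,1):c\ge0,\ 1\le z\le2\}\subset\R^m,$$
and let $\varphi_0(x)=2|x|_1-\dist(x,C)$, with Euclidean distance. Then $\varphi\in\Phi_m$ and $F_\varphi=\varphi_0$. For small $\ee>0$, the map $X=(1,z,z^2,1,\dots,1)$ with $z(u)=1+\ee u_1^2$ defines smooth origin-symmetric convex bodies. Let $v$ be their vector of volumes. They attain the largest possible value $2|v|_1$. By the Cauchy-Schwarz inequality, $v_2^2<v_1v_3$, so $v\notin C$.

Suppose that the value $2|v|_1$ is approached by a sequence of $m$-tuples of polytopes with at most $N$ vertices and volumes $v_j$. The corresponding maps $X_i$ satisfy $\int\dist(X_i,C)\,d\sigma\to0$. On $C$ we have $\min_jx_j\ge|x|_1/(4m)$, and hence on $[0,\infty)^m$ we have
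$$\min_jx_j\ge|x|_1/(4m)-2\dist(x,C).$$
Integration shows that for large $i$, the intersection of the $m$ polytopes has volume bounded away from $0$. By John's theorem, after applying a volume-preserving linear map to each tuple, we may assume that these intersections contain balls of a fixed radius. The polytopes have fixed volumes and contain $o$, so they are then uniformly bounded.

A subsequence of the tuples converges to polytopes $P_1,\dots,P_m$ that contain $o$ and whose intersection $Q$ has interior points. The volumes of the symmetric differences tend to $0$, so $X_i\to Y=(\rho_{P_1}^n,\dots,\rho_{P_m}^n)$ in $L^1(\sigma)$. Thus $\int Y\,d\sigma=v$, and $Y\in C$ almost everywhere.

Let $\Omega$ be the interior of the convex cone generated by $Q$. At almost every point of $S^{n-1}\setminus\Omega$, some coordinate of $Y$ vanishes, and hence $Y=o$. On $\Omega$, each function $g_j=1/\rho_{P_j}$ is positive and is the maximum of finitely many linear forms, and $g_2^2=g_1g_3$. Off finitely many hyperplanes, this is locally an identity between nonzero linear forms, which by unique factorization are proportional. So $g_1/g_2$ takes only finitely many values on a dense subset of $\Omega$. Since it is continuous and $\Omega$ is connected, it is constant. Consequently $Y$ lies almost everywhere on a single ray of $C$. This gives $v\in C$, a contradiction.
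\end{proof}

\end{document}
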